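\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[An elementary proof of Astashkin's index criterion]{An elementary proof of Astashkin's index criterion for spans of independent functions in Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf Abstract}: Let $H\approx\ell_\psi$ be the subspace of an Orlicz space $L_M$ spanned by independent, equimeasurable, mean zero functions. Astashkin proved that if $1<\alpha_M^\infty\le\beta_M^\infty<2$ and $t^{-1/\beta_M^\infty}\notin L_M$, then three properties are equivalent: the unit ball of $H$ has equicontinuous norms, $H$ is strongly embedded, and $\alpha_\psi^0>\beta_M^\infty$. We give a short elementary proof, which rests on writing $M$, up to equivalence at infinity, as an integral of dilations of $\min(v^2,1)$. The assumption $\alpha_M^\infty>1$ turns out to be unnecessary.

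\vskip0.4cm

By Khintchine's inequality, a sequence of Rademacher sums that tends to zero in measure tends to zero in every $L^p$, $p<\infty$. A subspace $H$ of an Orlicz space $L_M$ on $[0,1]$ with the analogous property is called {\it strongly embedded}: on $H$, convergence in measure and convergence in norm coincide. For $L_M=L^p$ one speaks of a {\it $\Lambda(p)$-space}. An easy sufficient condition is that the unit ball $B_H$ have {\it equicontinuous norms}, that is,
$$
\lim_{\delta\to0}\ \sup_{m(E)<\delta}\ \sup_{x\in B_H}\|x\chi_E\|_{L_M}=0,
$$
where $m$ is the Lebesgue measure. Rosenthal \cite[Theorem~13]{Ros} showed that in $L^p$, $1\le p<2$, this condition is also necessary. In Orlicz spaces between $L^1$ and $L^2$ it need not be \cite{A23}.

A classical supply of subspaces, going back to Kadec \cite{Kad} and to Bretagnolle and Dacunha-Castelle \cite{BD}, is given by spans of independent copies of a mean zero function; see the survey \cite{Asurv}. In the spaces considered here, such a span $H$ is isomorphic to an Orlicz sequence space $\ell_\psi$. Astashkin \cite[Theorem~3]{A24} proved that, when $1<\alpha_M^\infty\le\beta_M^\infty<2$ and $t^{-1/\beta_M^\infty}\notin L_M$, each of the two properties above holds for $H$ exactly when the Matuszewska-Orlicz indices satisfy $\alpha_\psi^0>\beta_M^\infty$.

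To get this inequality, the proof in \cite{A24}, like the one in \cite{A23}, finds a copy of $\ell^{\alpha_\psi^0}$ in $H$ and excludes $\alpha_\psi^0=1$ by reflexivity. It then applies a theorem on arbitrary strongly embedded copies of Orlicz sequence spaces in symmetric spaces \cite[Corollary~3.3]{A16}, which carries the main difficulty. The converse uses the Johnson-Schechtman inequality \cite{JS}, a theorem of Montgomery-Smith \cite{MS}, an estimate from \cite{ASZ} and the Vall\'ee Poussin criterion.

The proof below needs none of these five results. It compares $\psi$ with the function $\varphi(s)=\int_0^1\min(s^2f(t)^2,1)\,dt$, where $f$ is the function whose copies span $H$. The two are related by
$$
\psi(s)\asymp\int_1^\infty\varphi(s/u)\,M(u)\,\frac{du}{u}.
$$
If $H$ is strongly embedded, then $\varphi\asymp\psi$ near zero. The formula becomes an integral inequality for $\psi$ alone, and iterating it gives $\alpha_\psi^0>\beta_M^\infty$. Conversely, if $\alpha_\psi^0>\beta_M^\infty$, the same formula with $u^p$ in place of $M(u)$ shows that $B_H$ is bounded in $L^p$ for some $p>\beta_M^\infty$.

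Several ingredients are known, and we prove them only to keep the argument complete. Lemma~\ref{trunc} is a quantitative form of Kolmogorov's three series theorem for symmetric summands (cf.\ \cite{KW}). Lemma~\ref{norm} is the description of $H$ that is deduced in \cite{A23,A24} from \cite{JS,MS}. Integrals of truncated squares were used to represent Orlicz functions already in \cite{BD}. The iteration in Lemma~\ref{iter} is a weighted version of the argument of Bari and Stechkin \cite{BS}, which appears for power weights in \cite[Proposition~3.1]{ASZ}; related convolution inequalities are studied in \cite{DS}. The step that replaces \cite{A16} is Proposition~\ref{key}, combined with this iteration.

Notation is fixed in \S\,\ref{prel}, the lemmas are proved in \S\,\ref{aux}, and \S\,\ref{main} contains the criterion (Theorem~\ref{thm}) and its $L^p$ case.

\section{Preliminaries.}\label{prel}

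We write $F\preceq G$ if $F\le CG$ with a constant $C$ independent of the arguments, and $F\asymp G$ if $F\preceq G\preceq F$. Subspaces are closed, and $\approx$ denotes isomorphism.

\subsection{Orlicz functions and Orlicz spaces.}\label{prel1}

An {\it Orlicz function} is an increasing, convex, continuous function $M$ on $[0,\infty)$ with $M(0)=0$. The spaces $L_M$ and $\ell_\psi$ have the norms
\begin{align*}
\|x\|_{L_M}&=\inf\{\lambda>0:\ \E M(|x|/\lambda)\le1\},\\
\|a\|_{\ell_\psi}&=\inf\Big\{\lambda>0:\ \sum_k\psi(|a_k|/\lambda)\le1\Big\},
\end{align*}
where $\E$ is the integral over the underlying probability space. We normalize $M(1)=1$. Since $M(v)/v$ is nondecreasing, $\E M(|x|)\le C$ with $C\ge1$ implies $\|x\|_{L_M}\le C$, and similarly in $\ell_\psi$.

We use two of the Matuszewska-Orlicz indices:
\begin{align*}
\beta_M^\infty&=\inf\{r:\ M(uv)\preceq v^rM(u)\ \text{ for } u,v\ge1\},\\
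\alpha_\psi^0&=\sup\{q:\ \psi(st)\preceq t^q\psi(s)\ \text{ for } 0<s,t\le1\}.
\end{align*}
Both are at least $1$. (The lower index $\alpha_M^\infty$ will play no role.) If $r>\beta_M^\infty$, then $M(v)\preceq1+v^r$, and so
\begin{equation}\label{Lr}
\|x\|_{L_M}\preceq\|x\|_{L^r}.
\end{equation}

If $\ell_\psi$ is separable, then $\alpha_\psi^0$ is the least $p$ such that $\ell^p$ embeds isomorphically into $\ell_\psi$ \cite[Theorem~4.a.9]{LT}. We need this only to know that the condition $\alpha_\psi^0>\beta_M^\infty$ does not depend on the choice of $\psi$ with $H\approx\ell_\psi$.

\subsection{Independent functions and random signs.}\label{prel2}

From now on $\beta_M^\infty<2$, $0\ne f\in L_M$, and $f_1,f_2,\dots$ are independent mean zero functions on $[0,1]$ equimeasurable with $f$, that is, each $|f_k|$ has the distribution of $|f|$. Their closed span in $L_M$ is $H$.

Let $\varepsilon_k$ be independent symmetric random signs on a second probability space, with expectation $\E_\varepsilon$. For a finitely supported real sequence $a=(a_k)$, consider $S_a=\sum_k\varepsilon_ka_kf_k$ on the product space. We have the standard estimate
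\begin{equation}\label{sym}
\frac12\|S_a\|_{L_M}\le\Big\|\sum_ka_kf_k\Big\|_{L_M}\le2\|S_a\|_{L_M}.
\end{equation}
Indeed, a subsum of $\sum a_kf_k$ is a conditional expectation of the whole sum, so by Jensen's inequality its norm is no larger. A change of signs produces a difference of two subsums, and hence alters the norm by a factor of at most $2$. By Fubini's theorem, $\|S_a\|_{L_M}$ lies between the least and the greatest of the numbers $\|\sum\pm a_kf_k\|_{L_M}$.

\section{Auxiliary results.}\label{aux}

\subsection{An integral representation.}

Put
$$
h(v)=\min(v^2,1),\qquad
\theta(v)=\begin{cases}v^2,&|v|\le1,\\ M(|v|),&|v|\ge1,\end{cases}
\qquad d\mu(u)=M(u)\,\frac{du}{u}.
$$
Note that $h\le\theta$, that $|\theta(v)-M(|v|)|\le1$, and that $\theta(v)/v$ is nondecreasing for $v>0$.

\begin{lemma}\label{rep}
For all random variables $x$, with infinite values of the two sides allowed,
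$$
\E\,\theta(x)\asymp\int_1^\infty\E\,h(x/u)\,d\mu(u).
$$
\end{lemma}

\begin{proof}
By Tonelli's theorem it is enough to treat a constant $x=v\ge0$. For $v\ge1$ the right-hand side is
$$
\int_1^v\frac{M(u)}{u}\,du+v^2\int_v^\infty\frac{M(u)}{u^3}\,du.
$$
The first term is at most $M(v)$. Fix $r\in(\beta_M^\infty,2)$. Then $M(v)\le M(u)\preceq(u/v)^rM(v)$ for $u\ge v$, so the second term is equivalent to $M(v)$. For $v\le1$, each side equals $v^2$ times its value at $1$.
\end{proof}

Define
\begin{equation}\label{def}
\varphi(s)=\E\,h(sf),\qquad\psi(s)=\E\,\theta(sf),\qquad s\ge0.
\end{equation}
For $s>0$ we have $0<\varphi(s)\le\psi(s)<\infty$, because $0\ne f\in L_M$ and $\beta_M^\infty<\infty$. Lemma~\ref{rep} gives
\begin{equation}\label{formula}
\psi(s)\asymp\int_1^\infty\varphi(s/u)\,d\mu(u),\qquad s\ge0.
\end{equation}
Since $\varphi(2s)\le4\varphi(s)$, the function $\psi$ is {\it doubling}: $\psi(2s)\preceq\psi(s)$. Also, $\psi(s)/s$ is nondecreasing. Thus $\psi$ is equivalent to the Orlicz function $\int_0^s\psi(t)\,dt/t$, which lies between $\psi(s/2)$ and $\psi(s)$. We may therefore use $\psi$ itself in the definitions of $\ell_\psi$ and $\alpha_\psi^0$. By doubling, finitely supported sequences are dense in $\ell_\psi$.

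\subsection{The subspace $H$ as an Orlicz sequence space.}

Write $\Phi(a)=\sum_k\varphi(|a_k|)$.

\begin{lemma}\label{trunc}
For every finitely supported $a$,
$$
\tfrac18\min(\Phi(a),1)\le\E\,h(S_a)\le\Phi(a).
$$
\end{lemma}

\begin{proof}
Let $Q=(\sum a_k^2f_k^2)^{1/2}$ and $y=S_a^2/\max(Q^2,1)$. Expanding the powers gives $\E_\varepsilon S_a^2=Q^2$ and $\E_\varepsilon S_a^4\le3Q^4$, so $\E_\varepsilon y=h(Q)$ and $\E_\varepsilon y^2\le3h(Q)$. As $h(S_a)\ge\min(y,1)\ge y-y^2/4$, we get
$$
\tfrac14h(Q)\le\E_\varepsilon h(S_a)\le h(Q).
$$
The functions $z_k=h(a_kf_k)$ are independent, take values in $[0,1]$, and satisfy
$$
1-\prod_k(1-z_k)\le\min\Big(\sum_kz_k,1\Big)=h(Q)\le\sum_kz_k.
$$
Since $\E z_k=\varphi(|a_k|)$, integration yields $1-e^{-\Phi(a)}\le\E\,h(Q)\le\Phi(a)$. Finally, $1-e^{-v}\ge\frac12\min(v,1)$ for $v\ge0$.
\end{proof}

\begin{lemma}\label{norm}
For finitely supported $a$ we have $\|\sum a_kf_k\|_{L_M}\asymp\|a\|_{\ell_\psi}$. In particular, $H\approx\ell_\psi$.
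\end{lemma}

\begin{proof}
By \eqref{sym} we may work with $S_a$. By Lemma~\ref{rep} and \eqref{formula},
\begin{equation}\label{two}
\E\,\theta(S_a)\asymp\int_1^\infty\E\,h(S_{a/u})\,d\mu(u),\quad
\sum_k\psi(|a_k|)\asymp\int_1^\infty\Phi(a/u)\,d\mu(u).
\end{equation}
If $\|a\|_{\ell_\psi}<1$, then \eqref{two} and Lemma~\ref{trunc} give $\E\,\theta(S_a)\preceq1$, whence $\|S_a\|_{L_M}\preceq1$.

If $\|S_a\|_{L_M}<1/20$, then for all $u\ge1$
$$
\E\,h(S_{a/u})\le\E\,\theta(S_a)\le\tfrac1{20}\E\,\theta(20S_a)\le\tfrac1{10}<\tfrac18.
$$
So $\Phi(a/u)\le8\,\E\,h(S_{a/u})$ by Lemma~\ref{trunc}. Now \eqref{two} gives $\sum\psi(|a_k|)\preceq1$, whence $\|a\|_{\ell_\psi}\preceq1$. The lemma follows by homogeneity.
\end{proof}

\subsection{An integral inequality and the index $\alpha_\psi^0$.}

\begin{lemma}\label{iter}
Suppose that for some $A>0$
\begin{equation}\label{ineq}
\int_1^\infty\psi(s/u)\,d\mu(u)\le A\psi(s),\qquad0<s\le1.
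\end{equation}
If $p>0$ and $t^{-1/p}\notin L_M$, then $\alpha_\psi^0>p$.
\end{lemma}

\begin{proof}
The substitution $t=u^{-p}$ shows that
$$
\int_1^\infty u^{-p}\,d\mu(u)=\frac1p\int_0^1M(t^{-1/p})\,dt=\infty.
$$
Choose $R>2$ with $\int_2^Ru^{-p}\,d\mu(u)>A$, and then, by continuity, $q>p$ with $\int_2^Ru^{-q}\,d\mu(u)>A$. Comparing with \eqref{ineq}, we see that for every $s\in(0,1]$ there is $u\in[2,R]$ such that $\psi(s/u)\le u^{-q}\psi(s)$.

Fix $s\in(0,1]$ and apply this repeatedly. We obtain numbers $1=t_0>t_1>\dots$ with $2\le t_j/t_{j+1}\le R$ and $\psi(st_j)\le t_j^q\psi(s)$. Each $t\in(0,1]$ lies in some interval $(t_{j+1},t_j]$, and then
$$
\psi(st)\le\psi(st_j)\le t_j^q\psi(s)\le R^qt^q\psi(s).
$$
Hence $\alpha_\psi^0\ge q>p$.
\end{proof}

\section{The main results.}\label{main}

\subsection{A necessary condition for strong embedding.}

\begin{prop}\label{key}
If $H$ is strongly embedded in $L_M$, then $\psi\preceq\varphi$ on $(0,1]$, and \eqref{ineq} holds for some $A$.
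\end{prop}

\begin{proof}
Since $\E\,h(x_n)\to0$ means that $x_n\to0$ in measure, there is $\delta>0$ such that every $x\in H$ with $\E\,h(x)\le\delta$ has $\|x\|_{L_M}\le1$.

Let $0<s\le1$. If $\varphi(s)>\delta$, then $\psi(s)\le\psi(1)\varphi(s)/\delta$. Otherwise choose a positive integer $n$ with $\delta/2\le n\varphi(s)\le\delta$. By the upper bound in Lemma~\ref{trunc}, for some choice of signs the function $x=s\sum_{k=1}^n\pm f_k$ satisfies $\E\,h(x)\le\delta$, and so $\|x\|_{L_M}\le1$. By Lemma~\ref{norm}, $n\psi(s/C)\le1$ with $C$ independent of $s$. As $\psi$ is doubling,
$$
\psi(s)\preceq\psi(s/C)\le1/n\le2\varphi(s)/\delta.
$$
Thus $\psi\preceq\varphi$ on $(0,1]$. Using this under the integral in \eqref{formula}, we get \eqref{ineq}.
\end{proof}

\subsection{The criterion in terms of Matuszewska-Orlicz indices.}

The following is \cite[Theorem~3]{A24} without the assumption $\alpha_M^\infty>1$.

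\begin{theor}\label{thm}
Let $M$ be an Orlicz function with $\beta_M^\infty<2$ and $t^{-1/\beta_M^\infty}\notin L_M$. Let $H$ be the closed span in $L_M$ of a sequence of independent mean zero functions equimeasurable with a nonzero $f\in L_M$. The following are equivalent:

(a) the unit ball of $H$ has equicontinuous norms in $L_M$;

(b) $H$ is strongly embedded in $L_M$;

(c) $\alpha_\psi^0>\beta_M^\infty$, where $\psi$ is an Orlicz function with $H\approx\ell_\psi$.
\end{theor}

\begin{proof}
By Lemma~\ref{norm} and \S\,\ref{prel1}, we may take for $\psi$ the function in \eqref{def}. Multiplying $f$ and all $f_k$ by a large constant does not change $H$, so we also assume $\psi(1)\ge1$.

$(a)\Rightarrow(b)$. Norm convergence always implies convergence in measure. So if (b) fails, there are $x_n\in H$ of norm one that tend to zero in measure. The sets $E_n=\{|x_n|>1/2\}$ satisfy $m(E_n)\to0$ and $\|x_n\chi_{E_n}\|_{L_M}\ge1/2$, and (a) fails.

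$(b)\Rightarrow(c)$. Apply Proposition~\ref{key}, and then Lemma~\ref{iter} with $p=\beta_M^\infty$.

$(c)\Rightarrow(a)$. Choose $\beta_M^\infty<r<p<q<\min(\alpha_\psi^0,2)$. Let $\psi_p$ be defined as $\psi$ is in \eqref{def}, with the Orlicz function $u^p$ in place of $M$. For $0<s\le1\le u$ we have $\varphi(s/u)\le\psi(s/u)\preceq u^{-q}\psi(s)$. Hence Lemma~\ref{rep}, applied to $u^p$, gives
$$
\psi_p(s)\asymp\int_1^\infty\varphi(s/u)\,u^{p-1}\,du\preceq\psi(s)\int_1^\infty u^{p-q-1}\,du\preceq\psi(s),\quad0<s\le1.
$$
In particular $\psi_p(1)<\infty$, so $f\in L^p$. Also $\|a\|_{\ell_{\psi_p}}\preceq\|a\|_{\ell_\psi}$, because $\sum\psi(|a_k|)\le1$ forces $|a_k|\le1$ for all $k$. Using Lemma~\ref{norm} in $L^p$ and in $L_M$, we obtain
\begin{equation}\label{Lp}
\|x\|_{L^p}\preceq\|x\|_{L_M}
\end{equation}
for finite sums $x=\sum a_kf_k$, and then for all $x\in H$ by Fatou's lemma. By \eqref{Lr}, H\"older's inequality and \eqref{Lp}, for $x\in B_H$ and every measurable set $E$,
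$$
\|x\chi_E\|_{L_M}\preceq\|x\chi_E\|_{L^r}\le m(E)^{1/r-1/p}\|x\|_{L^p}\preceq m(E)^{1/r-1/p}.
$$
This proves (a).
\end{proof}

\begin{rem}
As in \cite{A24}, the hypothesis $t^{-1/\beta_M^\infty}\notin L_M$ enters only in $(b)\Rightarrow(c)$. Without it, Proposition~\ref{key} and Lemma~\ref{iter} still show that $t^{-1/\alpha_\psi^0}\in L_M$ whenever $H$ is strongly embedded. This is the conclusion that \cite{A24} draws from \cite{A16}.
\end{rem}

For power functions we recover \cite[Corollary~2]{A24}, together with the endpoint $p=1$.

\begin{cor}
Let $1\le p<2$, and let $H\approx\ell_\psi$ be the closed span in $L^p$ of a sequence of independent, equimeasurable, mean zero functions. The following are equivalent:

(a) $H$ is a $\Lambda(p)$-space;

(b) $H$ is a $\Lambda(q)$-space for some $q>p$;

(c) $\alpha_\psi^0>p$.
\end{cor}

\begin{proof}
Since $t^{-1/p}\notin L^p$, Theorem~\ref{thm} gives $(a)\Leftrightarrow(c)$. When these hold, \eqref{Lp} shows that the norms of $L^p$ and $L^q$ are equivalent on $H$ for some $q>p$, which gives (b). The implication $(b)\Rightarrow(a)$ follows from $\|x\|_{L^p}\le\|x\|_{L^q}$.
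\end{proof}

\end{document}
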